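\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Warning}[Theorem]{Warning}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\bbD}{\mathbb D}\newcommand{\bbH}{\mathbb H}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\typ}{\Omega_{\rm typ}}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Det}{Det}
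\DeclareMathOperator{\cof}{cof}\DeclareMathOperator{\re}{Re}

\title[Dynamo action in steady random flows]{The $\alpha$-effect and dynamo action in steady random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the magnetic induction equation in a steady incompressible flow on $\bbR^3$ with a stationary ergodic law. Mean-field electrodynamics predicts that such a flow is a dynamo at every small magnetic Reynolds number $R$, provided that its $\alpha$-matrix is invertible. We prove this for bounded flows whose stationary vector potential satisfies a moment condition. Almost surely the growth rate is at least $(\gamma_*-o(1))R^4$, with the predicted constant $\gamma_*$. On large tori, where the flow may be unbounded, we obtain the exact asymptotics of the dynamo threshold and a Weyl law for the growing modes. The proof combines homogenization in Schatten norms per unit volume with potential theory for regularized determinants. No periodicity, mixing or Diophantine condition is needed. Examples include Gaussian flows, random arrays of eddies and quasi-periodic flows.
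\end{abstract}

\maketitle

\section{Introduction}
The generation of large-scale magnetic fields by small-scale helical motions, known as the $\alpha$-effect, goes back to Parker \cite{Pa} and to Steenbeck, Krause and R\"adler \cite{SKR}. It underlies much of the theory of planetary and stellar magnetism (see \cite{KR,M78,Ri}). The starting point is the induction equation
\begin{equation}\label{ind}
\partial_tB=\Delta B+R\,\curl(u\times B),\qquad \dv B=0,
\end{equation}
where $u$ is an incompressible velocity field and $R>0$ is the magnetic Reynolds number. The flow is a \emph{dynamo} if \eqref{ind} has exponentially growing solutions. Two questions motivate this work.

The first is whether a statistically homogeneous helical flow is a dynamo. In 1970 Moffatt \cite{M70} argued that it is, however small $R$ may be. The argument splits $B$ into a mean part and a fluctuation, and drops the interaction of $u$ with the fluctuation from the equation of the latter. This closure, called first-order smoothing, gives
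\begin{equation}\label{mf0}
\partial_t\bar B=\Delta\bar B+R^2\curl(\alpha\bar B),
\end{equation}
with a matrix $\alpha$ determined by the helicity spectrum. When $\alpha$ is invertible, \eqref{mf0} has modes with wavelength of order $R^{-2}$ growing at a rate of order $R^4$. The corresponding statement on \eqref{ind} is a theorem for periodic flows. As far as we know, it has remained open for homogeneous random flows, even steady ones.

The second question is how much of the spectrum of \eqref{ind} is described by \eqref{mf0}. In a box of side $\ell$, \eqref{mf0} predicts a dynamo threshold of order $\ell^{-1/2}$ (see e.g.\ \cite{SAF}). In much larger boxes it predicts of order $R^6$ growing modes per unit volume.

We answer both questions for steady flows with a stationary ergodic vector potential, under a moment condition. Theorem \ref{teo1} gives the threshold and the distribution of the unstable eigenvalues on large tori, with the mean-field constants. Theorem \ref{teo2} gives, for bounded flows on $\bbR^3$, almost sure exponential growth at each fixed small $R$, at no less than the mean-field rate to leading order. The assumptions involve no decay of correlations and allow spectral mass arbitrarily near the origin.

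There are two obstructions. For a periodic flow, constant fields form an isolated eigenspace of the Laplacian on the unit cell, and one can perturb it. For a random flow there is in general no such gap, since the fluctuations live on all scales, including that of the mean field. Moreover, homogenization controls errors only on average, and an infinite volume may contain regions where they are large. As the induction operator is not normal, errors which are small on average could in principle remove its unstable spectrum.

We deal with the first point by a block factorization and a homogenization estimate in Schatten norms per unit volume. This gives only an upper bound on the logarithm of a determinant whose zeros are the eigenvalues. A trace identity shows that the bound is attained far to the right in the complex plane. The unstable mean-field spectrum is a segment, and the maximum principle carries the equality around it. This deals with the second point.

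Several tools come from elsewhere. Regularized determinants are used to bound eigenvalues of non-selfadjoint operators in \cite{DHK,Fr}. The recovery of an eigenvalue distribution from logarithms of determinants, and the role of a limiting spectrum with empty interior and connected complement, are known from the work of Widom \cite{Wi} and Tilli \cite{Ti} on Toeplitz matrices. The massive regularization of the cell problem is that of Papanicolaou and Varadhan \cite{PV}.

The closest earlier results concern periodic flows. They are due to Childress \cite{Ch}, Roberts \cite{Ro} and Vishik \cite{Vi}; see \cite{GV} for the nonlinear system. Coti Zelati, Sorella and Villringer \cite{CSV1} give a recent proof of the periodic $\alpha$-instability by perturbation theory and Bloch waves, and point out the lack of a justification in a general setting. For random flows which are white in time, or independently renewed, the mean field solves a closed equation \cite{MRS}. Butori and Luongo \cite{BL} derive mean-field equations as scaling limits for Gaussian white-in-time velocities on a torus, and find dynamo action in the limit equation. These arguments rest on independence in time, which a steady flow lacks. The fast dynamos of \cite{CSV2,Row} are specially constructed flows on a fixed torus, in the opposite regime $R\to\infty$.

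Our results have two limitations. We do not treat time-dependent flows, which are also part of the prediction in \cite{M70}. On $\bbR^3$ we prove only a lower bound on the growth rate, since our method does not exclude a small density of faster modes.

\smallskip
{\bf Outline of the paper}. Sections \ref{setting} and \ref{sec_alpha} introduce the model and the mean-field quantities. The main results are stated in Section \ref{main} and illustrated in Section \ref{examples}. Typical environments are defined in Section \ref{sec_typ}. Section \ref{sec_tools} sets up the operators and determinants, and Section \ref{roadmap} explains how they are used. Sections \ref{sec_cut} and \ref{sec_struct} contain the homogenization estimates. The two theorems are proved in Sections \ref{proof1} and \ref{proof2}. Three standard lemmas are proved in Appendix \ref{app}.

\section{Setting}\label{setting}
For $v\in\bbR^3$ we write $[v]$ for the matrix of the map $b\mapsto v\times b$. We set $\Lambda_\ell:=[-\ell/2,\ell/2)^3$ and $\bbT_\ell:=\bbR^3/\ell\bbZ^3$. Eigenvalues are counted with algebraic multiplicity.

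\subsection{Stationary flows and assumptions}
Let $(\theta_x)_{x\in\bbR^3}$ be a measurable action of $\bbR^3$ on a probability space $(\Omega,\mathcal F,\bbP)$. Given a measurable map $\Psi:\Omega\to\bbR^3$, we set
\[
\psi_\omega(x):=\Psi(\theta_x\omega),\qquad u_\omega:=\curl\psi_\omega .
\]
The environment $\omega$ is usually omitted from the notation.

\smallskip\noindent
{\bf Assumptions}. \emph{Throughout the paper:
\begin{itemize}
\item[(A1)] $\bbP$ is invariant and ergodic under $(\theta_x)$;
\item[(A2)] $\psi_\omega$ is of class $C^2$ for every $\omega$;
\item[(A3)] $\bbE\big(|\psi(0)|^{36}+|\nabla\psi(0)|^{36}\big)<\infty$.
\end{itemize}}
\noindent
We have not tried to optimize the exponent in (A3).

\subsection{The induction operator on large tori}
For $\ell\ge16$ fix a smooth function $0\le\chi_\ell\le1$ with support in the interior of $\Lambda_\ell$. We require that $\chi_\ell=1$ at distance at least $\sqrt\ell$ from $\Lambda_\ell^c$, and that $|\nabla\chi_\ell|\le C\ell^{-1/2}$. Let $\psi_\ell$ be the periodic extension of $\chi_\ell\psi$ and let $u_\ell:=\curl\psi_\ell$. We define
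\[
\cL_{R,\ell}B:=\Delta B+R\,\curl(u_\ell\times B)
\]
on the mean-zero fields of $L^2(\bbT_\ell;\bbC^3)$, with domain the mean-zero fields of $H^2$. This operator has compact resolvent and generates an analytic semigroup. Hence it has finitely many eigenvalues with $\re\lambda\ge0$. The corresponding generalized eigenvectors are divergence-free, because $\dv\cL_{R,\ell}B=\Delta\dv B$.

\begin{Definition}
We write $N_{R,\ell}(\gamma)$ for the number of eigenvalues of $\cL_{R,\ell}$ with $\re\lambda>\gamma R^4$. The \emph{dynamo threshold} is $R_c(\ell):=\inf\{R>0:N_{R,\ell}(0)\ge1\}$.
\end{Definition}

\subsection{The growth rate on $\bbR^3$}
If $u$ is bounded, the mild form of \eqref{ind},
\begin{equation}\label{mild}
B(t)=e^{t\Delta}B_0+\int_0^t\curl e^{(t-s)\Delta}\big(Ru\times B(s)\big)\,ds,
\end{equation}
defines a semigroup $S_t$ on $L^2(\bbR^3;\bbR^3)$. It preserves the subspace $L^2_\sigma$ of divergence-free fields. We write $\|S_t\|_\sigma$ for its norm on this subspace and define, by subadditivity,
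\begin{equation}\label{rate}
\Gamma_\omega(R):=\lim_{t\to\infty}\frac1t\log\|S_t\|_\sigma=\inf_{j\ge1}\frac1j\log\|S_j\|_\sigma .
\end{equation}

\section{Helicity spectrum, matrix $\alpha$, mean-field equation}\label{sec_alpha}

\subsection{Helicity spectrum and matrix $\alpha$}
Let $\cE$ be the Hermitian matrix-valued measure given by $\bbE(u_i(0)u_j(x))=\int e^{i\xi\cdot x}\cE_{ij}(d\xi)$, and let $\cE^\psi$ be its analogue for $\psi$. Since $\Tr\cE\le|\xi|^2\Tr\cE^\psi$, the measure $\cE$ has no atom at the origin and
\begin{equation}\label{infrared}
\int(1+|\xi|^{-2})\Tr\cE(d\xi)<\infty .
\end{equation}
Write $\bbE(u(0)\times u(x))=\int e^{i\xi\cdot x}\cV(d\xi)$. The \emph{helicity spectrum} is the real measure $\cH:=-i\xi\cdot\cV$. It is the spectral measure of the distribution $\bbE(u(0)\cdot\curl u(x))$.

\begin{Definition}
The \emph{$\alpha$-matrix} is the real symmetric matrix
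\begin{equation}\label{alpha}
\alpha:=-\int\frac{\xi\otimes\xi}{|\xi|^4}\,\cH(d\xi).
\end{equation}
\end{Definition}
This is the classical expression of first-order smoothing \cite{M70,M78}. The integral converges absolutely by \eqref{infrared}, as $|\cH|\le C|\xi|\Tr\cE$.

For $r>0$ let $g_r(x):=e^{-r|x|}/(4\pi|x|)$ and $\kappa_r:=[\nabla g_r]$. The matrix field $\kappa_r$ is integrable, with Fourier transform
\begin{equation}\label{kappa}
\hat\kappa_r(\xi)=\frac{i[\xi]}{r^2+|\xi|^2},\qquad |\hat\kappa_r(\xi)|\le\frac1{2r}.
\end{equation}

\begin{Lemma}\label{lem_alpha}
We have $\Tr\alpha=-\bbE(\psi(0)\cdot u(0))$ and
\[
\alpha=\lim_{r\downarrow0}\bbE\big([u(0)]\,(\kappa_r*[u])(0)\big).
\]
\end{Lemma}
\begin{proof}
We have $\curl u=-\Delta\psi+\nabla\dv\psi$, and the gradient term has zero cross-spectrum with the divergence-free field $u$. Thus $\cH$ is $|\xi|^2$ times the spectral measure of $\bbE(u(0)\cdot\psi(x))$, which has no atom at the origin. This gives the trace.

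Incompressibility gives $\sum_j\xi_j\cE_{ij}=\sum_j\xi_j\cE_{ji}=0$. Hence $\xi\times\cV=0$ and $i\cV=-|\xi|^{-2}\xi\,\cH$. For $b\in\bbR^3$ we have $(\kappa_r*[u])b=\curl\big((g_r*u)\times b\big)=(b\cdot\nabla g_r)*u$. Therefore
\[
\bbE\big([u(0)](\kappa_r*[u])(0)\big)b=\int\frac{i\,b\cdot\xi}{r^2+|\xi|^2}\,\cV(d\xi)
=-\int\frac{(b\cdot\xi)\,\xi}{(r^2+|\xi|^2)|\xi|^2}\,\cH(d\xi),
\]
and dominated convergence applies.
\end{proof}

\subsection{Mean-field equation}
With length unit $R^{-2}$ and time unit $R^{-4}$, equation \eqref{mf0} has symbol $-|k|^2+i[k]\alpha$. The matrix $[k]\alpha$ has zero trace and zero determinant. Since the cofactor matrix of $[k]$ is $k\otimes k$, its remaining invariant is
\[
q(k):=k\cdot(\cof\alpha)k .
\]
So the eigenvalues of $i[k]\alpha$ are $0$ and $\pm\sqrt{q(k)}$. Let $\alpha_1,\alpha_2,\alpha_3$ be the eigenvalues of $\alpha$. We set
\begin{gather*}
a(k):=\sqrt{\max\{q(k),0\}},\qquad a_*:=\max_{k\in\bbZ^3\setminus\{0\}}\frac{a(k)}{|k|^2},\\
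\gamma_*:=\max_{k\in\bbR^3}\big(a(k)-|k|^2\big)=\tfrac14\max\{\alpha_1\alpha_2,\alpha_1\alpha_3,\alpha_2\alpha_3,0\}.
\end{gather*}
The mean-field spectrum in $\{\re\lambda>0\}$ is the segment $(0,\gamma_*]$. We have $a_*>0$ if and only if $\gamma_*>0$. This holds whenever $\alpha$ is invertible, since two eigenvalues then have the same sign. It also holds if $\cH$ has a sign and is not carried by a line through the origin.

\section{Main results}\label{main}

\begin{Theorem}\label{teo1}
Assume (A1), (A2), (A3). There is a translation invariant measurable set $\typ$ of probability one such that the following holds for all $\omega\in\typ$.
\begin{itemize}
\item[(i)] {\bf Dynamo threshold}: with the convention $1/0=\infty$,
\[
\lim_{\ell\to\infty}\ell\,R_c(\ell)^2=\frac{2\pi}{a_*}.
\]
\item[(ii)] {\bf Weyl law for growing modes}: let $R_n\to0$ and $R_n^2\ell_n\to\infty$. Let $\varphi:\bbC\to\bbR$ be bounded and continuous, and zero on $\{\re\lambda\le c\}$ for some $c>0$. Then, summing over the eigenvalues $\lambda$ of $\cL_{R_n,\ell_n}$,
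\begin{equation}\label{weyl}
\lim_{n\to\infty}\frac1{R_n^6\ell_n^3}\sum_\lambda\varphi(R_n^{-4}\lambda)=\frac1{(2\pi)^3}\int_{\bbR^3}\varphi\big(a(k)-|k|^2\big)\,dk .
\end{equation}
In particular, for every $\gamma>0$,
\begin{equation}\label{count}
\lim_{n\to\infty}\frac{N_{R_n,\ell_n}(\gamma)}{R_n^6\ell_n^3}=\frac{\big|\{k\in\bbR^3:a(k)-|k|^2>\gamma\}\big|}{(2\pi)^3}.
\end{equation}
\end{itemize}
\end{Theorem}

Item (ii) puts no upper bound on $\ell_n$. This allows us to reach infinite volume at fixed $R$. For that step we add one condition.

\smallskip\noindent
{\bf Assumption (A4)}: \emph{$\sup_{\omega,x}|u_\omega(x)|<\infty$.}

\begin{Theorem}\label{teo2}
Assume (A1),\dots,(A4) and $\gamma_*>0$. Then, for all $\omega\in\typ$,
\[
\liminf_{R\downarrow0}R^{-4}\,\Gamma_\omega(R)\ge\gamma_* .
\]
Moreover, for each $\gamma\in(0,\gamma_*)$ there is a deterministic $R_0>0$ with the following property. Almost surely, for every $R\in(0,R_0)$, the solution of \eqref{ind} satisfies
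\[
\limsup_{t\to\infty}\frac1t\log\|B(t)\|_{L^2(\bbR^3)}\ge\gamma R^4
\]
for a residual set of initial data in $L^2_\sigma$.
\end{Theorem}

\begin{Remark}\label{iso}
Suppose that the law of $u$ is invariant under proper rotations. Then $\alpha=\alpha_0I$ with $\alpha_0=-\frac13\bbE(\psi(0)\cdot u(0))$, so that $a_*=|\alpha_0|$ and $\gamma_*=\alpha_0^2/4$. For $0<\gamma<\gamma_*$ the limit in \eqref{count} is $(6\pi^2)^{-1}(\alpha_0^2-\gamma)\sqrt{\alpha_0^2-4\gamma}$.
\end{Remark}

\section{Some examples}\label{examples}

\subsection{Gaussian flows}
Let $\eta$ be the convolution of a vector white noise with a nonzero radial function in $C_c^\infty(\bbR^3)$, and let $\psi:=\eta+c\curl\eta$ with $c\ne0$. This field is smooth and isotropic, has a finite range of dependence and has all moments. Integration by parts gives $\bbE(\psi\cdot u)=2c\,\bbE|\curl\eta|^2\neq0$. Theorem \ref{teo1} applies with the constants of Remark \ref{iso}.

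\subsection{Random arrays of eddies}
Let $\{x_i\}$ be the points of a homogeneous Poisson process with no other point within distance $2$, and let $m>0$ be their intensity. Take $\psi_0\in C_c^\infty(\bbR^3;\bbR^3)$ supported in the unit ball and independent uniform rotations $O_i$. Set $\psi(x):=\sum_iO_i\psi_0(O_i^{-1}(x-x_i))$. Then (A1),\dots,(A4) hold and $\alpha_0=-\frac m3\int\psi_0\cdot\curl\psi_0$. If this integral is nonzero, the flow is almost surely a dynamo on $\bbR^3$ for all small $R$.

\subsection{Quasi-periodic flows}
Take finitely many nonzero vectors $\xi_j$, with $\xi_i\ne\pm\xi_j$ for $i\neq j$, and positively oriented orthonormal frames $(e_j,e_j',\xi_j/|\xi_j|)$. Given $c_j\ne0$ and phases $\phi_j$, let
\[
u(x):=\sum_jc_j\big(e_j\cos(\xi_j\cdot x+\phi_j)-e_j'\sin(\xi_j\cdot x+\phi_j)\big).
\]
The $j$-th wave is an eigenfield of $\curl$ with eigenvalue $|\xi_j|$, which provides $\psi$. Let $\Omega$ be the orbit closure of $(\phi_j)$ in the torus of phases, with its unique invariant probability. Then $\alpha=-\sum_jc_j^2|\xi_j|^{-3}\xi_j\otimes\xi_j$, so $\gamma_*>0$ as soon as two wave vectors are not parallel. By unique ergodicity, Definition \ref{def_typ} below gives $\typ=\Omega$. Hence the flow is a dynamo for all small $R$, for every choice of phases and with no arithmetic condition on the $\xi_j$.

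\section{Typical environments}\label{sec_typ}
Let $1/r$ and $s$ be positive integers. Let $\tilde\kappa_r$ be the restriction of $\kappa_r$ to a ball so large that $\|\kappa_r-\tilde\kappa_r\|_{L^1}\le r$. Consider the stationary matrix fields
\begin{equation}\label{brs}
b_r:=[u]\,(\tilde\kappa_r*[u]),\qquad b_{r,s}(x):=s^{-3}\int_{\Lambda_s}b_r(x+y)\,dy,
\end{equation}
and set $\bar b_r:=\bbE\,b_r(0)$. By Lemma \ref{lem_alpha} and the mean ergodic theorem,
\begin{equation}\label{erg}
\lim_{r\downarrow0}\bar b_r=\alpha,\qquad\lim_{s\to\infty}\bbE|b_{r,s}(0)-\bar b_r|=0 .
\end{equation}

\begin{Definition}\label{def_typ}
An environment belongs to $\typ$ if the averages over $\Lambda_\ell$ of $|\psi|^{36}+|\nabla\psi|^{36}$, and of all the fields $|b_{r,s}-\bar b_r|$, converge to their expectations as $\ell\to\infty$.
\end{Definition}
These are countably many nonnegative integrable stationary fields. So $\typ$ is measurable and translation invariant, and $\bbP(\typ)=1$ by Wiener's ergodic theorem.

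\begin{Lemma}\label{lem_typ}
Let $\omega\in\typ$. Define $b_r^\ell$ and $b_{r,s}^\ell$ by \eqref{brs} with $u_\ell$ in place of $u$. Then
\begin{itemize}
\item[(i)] $\sup_\ell\ell^{-3}\int_{\Lambda_\ell}(|\psi_\ell|^{36}+|u_\ell|^{36})<\infty$;
\item[(ii)] $\limsup_{\ell\to\infty}\ell^{-3}\int_{\Lambda_\ell}|b^\ell_{r,s}-\bar b_r|\le\bbE|b_{r,s}(0)-\bar b_r|$;
\item[(iii)] under (A4), $\sup_\ell\|u_\ell\|_\infty<\infty$.
\end{itemize}
\end{Lemma}
\begin{proof}
On $\Lambda_\ell$ we have $u_\ell=\chi_\ell u+\nabla\chi_\ell\times\psi$, which gives (i). The fields $b_{r,s}^\ell$ and $b_{r,s}$ agree on $\Lambda_\ell$ outside a layer of relative volume $O(\ell^{-1/2})$. The mean square of $b^\ell_{r,s}$ is bounded by (i), so this layer is negligible by the Schwarz inequality. This gives (ii). Finally, Morrey's inequality on unit cubes gives $\sup_{\Lambda_\ell}|\psi|\le C\ell^{3/36}$, and (iii) follows from $|\nabla\chi_\ell|\le C\ell^{-1/2}$.
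\end{proof}

\section{Rescaled operator, Schatten norms, determinants}\label{sec_tools}

\begin{Warning}\label{warn}
Until the end of Section \ref{proof1} we fix $\omega\in\typ$ and positive sequences $\e_n\to0$, $L_n\ge2\pi$ and $z_n\to z\in[0,\infty)$. We set $\ell_n:=L_n/\e_n$ and $R_n:=z_n\sqrt{\e_n}$. Two cases are treated together:
\begin{itemize}
\item[] Case I: $L_n=2\pi$, and $\bbD:=\{\re\lambda>-1\}$;
\item[] Case II: $L_n\to\infty$, $z_n=1$, and $\bbD:=\{\re\lambda>0\}$.
\end{itemize}
The index $n$ is often omitted. Estimates hold on each half-plane $\bbH_c:=\{\re\lambda\ge c\}$ contained in $\bbD$. Constants $C$ may depend on $c$, $\omega$ and $\sup_nz_n$, but not on $n$ or $\lambda$. Further dependence is shown by subscripts.
\end{Warning}

\subsection{The operators $K$ and $A$}
We work in $L^2(\bbT_L;\bbC^3)$, with frequencies $k\in(2\pi/L)\bbZ^3$. Let $U$ and $\Phi_j$ be the operators of multiplication by $[u_\ell(x/\e)]$ and $[\mathsf e_j\times\psi_\ell(x/\e)]$, where $(\mathsf e_j)$ is the canonical basis. The identity $u_\ell=\curl\psi_\ell$ reads
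\begin{equation}\label{comm}
U=\e\sum_{j=1}^3(\partial_j\Phi_j-\Phi_j\partial_j).
\end{equation}
After a dilation, $\e^{-2}\cL_{R,\ell}$ becomes the operator
\[
\cL_n:=\Delta+z_n\e^{-1/2}\curl U
\]
on mean-zero fields. In both cases, for $k\ne0$ and $\lambda\in\bbH_c$,
\begin{equation}\label{symbol}
\re(\lambda+|k|^2)>0,\qquad\big|\lambda+|k|^2\big|\ge C^{-1}(1+|\lambda|+|k|^2).
\end{equation}
Let $J$ be the Fourier multiplier with symbol $(\lambda+|k|^2)^{-1/4}$ for $k\ne0$, and $0$ for $k=0$. We define
\begin{equation}\label{KA}
K=K_n(\lambda):=z_n\e^{-1/2}\curl J^3UJ,\qquad A=A_n(\lambda):=z^2\curl J^4\alpha .
\end{equation}
On mean-zero fields $1-K=J^3(\lambda-\cL_n)J$. The multiplier $A$ plays the same role for the mean-field equation.

\subsection{Schatten norms per unit volume}
We write $\|T\|$ for the operator norm and
\[
\|T\|_p:=\big(L^{-3}\Tr|T|^p\big)^{1/p}.
\]
These norms satisfy H\"older's inequality and are log-convex in $1/p$. Let $\langle\cdot\rangle$ denote the average over $\bbT_L$. If $F$ is a multiplication operator and $M$ is a Fourier multiplier with symbol $m$, then for $p\ge2$
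\begin{equation}\label{KSS}
\|FM\|_p+\|MF\|_p\le C\,\langle|F|^p\rangle^{1/p}\Big(L^{-3}\sum_k|m(k)|^p\Big)^{1/p}.
\end{equation}
This is the Kato--Seiler--Simon inequality. It is a direct computation for $p=2$, is trivial for $p=\infty$, and follows in general by interpolation as in \cite[Thm.~4.1]{Si}. By Lemma \ref{lem_typ}(i), $\langle|U|^p\rangle+\langle|\Phi_j|^p\rangle\le C$ for $1\le p\le36$.

\subsection{Regularized determinants}
Let $\mathfrak S_{12}$ be the Schatten class of order $12$. If $T\in\mathfrak S_{12}$ has eigenvalues $(t_i)$, set
\[
\Det T:=\prod_i\mathsf E(t_i),\qquad\mathsf E(w):=(1-w)\exp\Big(\sum_{j=1}^{11}\frac{w^j}j\Big).
\]
Thus $\Det T=\det_{12}(1-T)$. We use the following facts from \cite[Ch.~9]{Si}. The function $\Det$ is Lipschitz on bounded subsets of $\mathfrak S_{12}$ and holomorphic along holomorphic families. It vanishes exactly when $1-T$ is not invertible. Moreover, by Weyl's inequality $\sum|t_i|^{12}\le\Tr|T|^{12}$,
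\begin{equation}\label{detbound}
\log|\Det T|\le C\Tr|T|^{12},\qquad|\Det T-1|\le C\Tr|T|^{12}\ \text{ if }\Tr|T|^{12}\le1 .
\end{equation}
Note that $K$ and $A$ are holomorphic on $\bbD$ with values in $\mathfrak S_{12}$.

The next three lemmas are known in substance; see \cite{BCG} for the first and \cite{Fr} for the second. The third is a half-plane form of Jensen's formula, known as Bode's integral in control theory. Proofs are given in Appendix \ref{app}.

\begin{Lemma}\label{lem_prod}
For $S,T\in\mathfrak S_{12}$,
\[
\Det(S+T-ST)=\Det S\cdot\Det T\cdot e^{\Tr\Xi(S,T)},
\]
where $\Xi$ is a fixed noncommutative polynomial. Each of its monomials has degree at least $12$ and contains between $1$ and $11$ factors $T$.
\end{Lemma}

\begin{Lemma}\label{lem_zero}
The zeros of $\lambda\mapsto\Det K_n(\lambda)$ in $\bbD$ are the eigenvalues of $\cL_n$ in $\bbD$, with the same multiplicities.
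\end{Lemma}

\begin{Lemma}\label{lem_jensen}
Let $f$ be holomorphic near $\bbH_c$, with $f(\lambda)=1+O(|\lambda|^{-3/2})$ as $|\lambda|\to\infty$ in $\bbH_c$. Let $(\lambda_j)$ be its zeros in $\bbH_c$. Then
\[
\int_\bbR\log|f(c+iy)|\,dy=2\pi\sum_j(\re\lambda_j-c).
\]
\end{Lemma}

\section{Roadmap of the proof of Theorem \ref{teo1}}\label{roadmap}
The operator $K$ is not close to $A$. Its main effect is to exchange frequencies of order $1$ with frequencies of order $1/\e$. In Section \ref{sec_cut} we split the space into low and high frequencies and show that both diagonal blocks of $K$ are small. In Section \ref{sec_struct} we show that the product of the two off-diagonal blocks is close to $A$. This is where $\alpha$ appears. Block elimination then replaces $K$ by an operator $\tilde K$, without changing the zeros of the determinant, such that $\|\tilde K-A\|_{12}\to0$.

In Case I the determinants converge, and Item (i) follows from Hurwitz's theorem. In Case II the normalization by the volume leaves only an upper bound on $L^{-3}\log|\Det\tilde K|$. The matching lower bound comes from Lemma \ref{lem_jensen} and the maximum principle (Claim \ref{cl_conv}).

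\section{Cut-off in frequency}\label{sec_cut}
For $\rho\ge0$ let $Q=Q_\rho$ be the projection on frequencies $|k|\le\rho$, and let $Q^\perp:=1-Q$.

\begin{Lemma}\label{lem_high}
For $12\le p\le36$ and all $\rho\ge0$,
\[
\|Q^\perp KQ^\perp\|_p\le C(1+|\lambda|+\rho^2)^{-1/8}.
\]
In particular, taking $\rho=0$, $\|K\|_p\le C(1+|\lambda|)^{-1/8}$.
\end{Lemma}
\begin{proof}
By \eqref{symbol}, $\|\curl J^2\|\le C$. So it is enough to bound $\e^{-1/2}J'UJ'$, where $J':=JQ^\perp$. Let $P:=Q_{1/\e}$. Again by \eqref{symbol},
\begin{equation}\label{half}
\|\e^{-1/2}J'P^\perp\|\le C,\qquad\|\e^{1/2}J'P\partial_j\|\le C .
\end{equation}
Write $U=P^\perp U+PUP^\perp+PUP$ and use \eqref{comm} in the last term:
\begin{align*}
\e^{-1/2}J'UJ'&=(\e^{-1/2}J'P^\perp)(UJ')+P(J'U)(\e^{-1/2}P^\perp J')\\
&\quad+\sum_j\Big\{(\e^{1/2}J'P\partial_j)(\Phi_jJ')P-P(J'\Phi_j)(\e^{1/2}\partial_jPJ')\Big\}.
\end{align*}
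By \eqref{half} and \eqref{KSS}, the $p$-norm of each term is at most
\[
C\Big(L^{-3}\sum_{|k|>\rho}(1+|\lambda|+|k|^2)^{-p/4}\Big)^{1/p}\le C(1+|\lambda|+\rho^2)^{\frac3{2p}-\frac14}.
\]
The exponent is at most $-1/8$ for $p\ge12$.
\end{proof}

\begin{Lemma}\label{lem_low}
For $2\le p\le36$,
\[
\|\e^{-1}J^2UQ\|_p+\|\e^{-1}QUJ^2\|_p\le C_\rho,\qquad\|QKQ\|_p\le C_\rho\sqrt\e .
\]
\end{Lemma}
\begin{proof}
By \eqref{comm},
\[
\e^{-1}J^2UQ=\sum_j\big\{(J^2\partial_j)(\Phi_jQ)-J^2(\Phi_jQ)(\partial_jQ)\big\}.
\]
Here $\|J^2\partial_j\|+\|J^2\|\le C$, $\|\partial_jQ\|\le\rho$, and $\|\Phi_jQ\|_p\le C_\rho$ by \eqref{KSS}. The operator $\e^{-1}QUJ^2$ is treated in the same way. Finally, $QKQ=z_n\sqrt\e\,(Q\curl J)(\e^{-1}J^2UQ)J$.
\end{proof}

\section{Structure of the operator $K$ as $\e\downarrow0$}\label{sec_struct}

\begin{Lemma}\label{lem_hom}
For fixed $\rho$, $\|QK^2Q-AQ\|_{12}\to0$ as $n\to\infty$, locally uniformly in $\lambda\in\bbD$.
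\end{Lemma}
\begin{proof}
We have $\|QK^2Q\|_{18}\le\|K\|_{36}^2\le C$. Also $\|A\|_{18}\le C$, since the symbol of $A$ is bounded by $C/(1+|k|)$. By interpolation it is enough to prove convergence in $\|\cdot\|_1$. We can write
\[
QK^2Q=z_n^2\curl J^3\,W\,J,\qquad AQ=z^2\curl J^3\,(\alpha Q)\,J,
\]
where $W:=QU(\e^{-1}\curl J^4)UQ$. As $\|Q\|_1\le C_\rho$, it remains to show that $\|W-\alpha Q\|_1\to0$. Fix $r$ and $s$ as in Section \ref{sec_typ}.

\smallskip\noindent
$\bullet$ \emph{Massive regularization}. Let $\tau_y$ be the translation $B\mapsto B(\cdot-y)$, and set $M_r:=\int\kappa_r(y)\tau_{\e y}\,dy$. Its symbol is $\hat\kappa_r(\e k)$. Comparing symbols by means of \eqref{kappa},
\[
\e^{-1}\curl J^4-M_r=(r^2-\e^2\lambda)\,(\e^{-1}J^2)\,M_r\,(\e^{-1}J^2).
\]
Since $\|M_r\|\le1/(2r)$, Lemma \ref{lem_low} with $p=2$ gives
\[
\|W-QUM_rUQ\|_1\le C_\rho\big(r+\e^2|\lambda|/r\big).
\]
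Define $\tilde M_r$ as $M_r$, with $\tilde\kappa_r$ in place of $\kappa_r$. Then $\|M_r-\tilde M_r\|\le r$, while $\|QU\|_2+\|UQ\|_2\le C_\rho$. So the last bound also holds with $\tilde M_r$.

\smallskip\noindent
$\bullet$ \emph{Averaging}. Factor a multiplication operator $F$ into two of size $|F|^{1/2}$ and apply \eqref{KSS} with $p=2$. This gives the first of the bounds
\begin{equation}\label{two}
\|QFQ\|_1\le C_\rho\langle|F|\rangle,\qquad\|(\tau_{\e y}-1)Q\|\le\e\rho|y| ,
\end{equation}
and the second is clear from the symbol. Now $U\tilde\kappa_r(y)\tau_{\e y}U=F_y\tau_{\e y}$, where
\[
F_y(x):=[u_\ell(x/\e)]\,\tilde\kappa_r(y)\,[u_\ell(x/\e-y)].
\]
We have $\langle|F_y|\rangle\le C|\tilde\kappa_r(y)|$ and $\int F_y\,dy=b_r^\ell(\cdot/\e)$. Since $\tilde\kappa_r$ has compact support, \eqref{two} yields
\[
\|QU\tilde M_rUQ-Q\,b_r^\ell(\cdot/\e)\,Q\|_1\le C_{\rho,r}\,\e .
\]
The translate $F(\cdot+\e y)$ of a multiplication operator equals $\tau_{-\e y}F\tau_{\e y}$. So by \eqref{two} we can replace $b_r^\ell$ by $b_{r,s}^\ell$ with a further error $C_{\rho,r,s}\,\e$.

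Collecting these bounds, and using \eqref{two} and Lemma \ref{lem_typ}(ii), we get for each compact $\mathcal K\subset\bbD$
\[
\limsup_{n\to\infty}\sup_{\lambda\in\mathcal K}\|W-\alpha Q\|_1\le C_\rho\big(r+\bbE|b_{r,s}(0)-\bar b_r|+|\bar b_r-\alpha|\big).
\]
Let $s\to\infty$ and then $r\downarrow0$, and use \eqref{erg}.
\end{proof}

\begin{Proposition}\label{structure}
There are holomorphic maps $\tilde K_n:\bbD\to\mathfrak S_{12}$ such that
\begin{itemize}
\item[(i)] the zeros of $f_n:=\Det\tilde K_n$ are the eigenvalues of $\cL_n$ in $\bbD$, with the same multiplicities;
\item[(ii)] $\|\tilde K_n(\lambda)\|_{12}\le C(1+|\lambda|)^{-1/8}$ on each $\bbH_c\subset\bbD$;
\item[(iii)] $\|\tilde K_n-A_n\|_{12}\to0$ locally uniformly on $\bbD$.
\end{itemize}
\end{Proposition}
\begin{proof}
Choose $\rho_n\to\infty$ slowly enough. By Lemmas \ref{lem_low} and \ref{lem_hom} and a diagonal argument, with $Q:=Q_{\rho_n}$ and $K_0:=QKQ$ we have
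\begin{equation}\label{diag}
\|K_0\|_{12}+\|K_0\|_{24}+\|QK^2Q-AQ\|_{12}\to0
\end{equation}
locally uniformly on $\bbD$. Set $X:=QKQ^\perp$, $Y:=Q^\perp KQ$ and $Z:=Q^\perp KQ^\perp$. We define $\tilde K$ by
\[
1-\tilde K:=(1+X)(1-K)(1+Y).
\]
Since $X^2=Y^2=0$, the outer factors are invertible. By Lemma \ref{lem_prod}, $f_n$ is then $\Det K$ times a holomorphic function without zeros. Thus (i) follows from Lemma \ref{lem_zero}.

Multiplying out the blocks gives
\[
\tilde K=K_0+XY+(1+X)Z(1+Y).
\]
Each term is a product of one, two or three blocks of $K$. So (ii) follows from H\"older's inequality and Lemma \ref{lem_high} with $p=12,24,36$. Since $XY=QK^2Q-K_0^2$,
\[
\tilde K-A=K_0-K_0^2+(QK^2Q-AQ)+(1+X)Z(1+Y)-AQ^\perp .
\]
The first three terms tend to zero by \eqref{diag}. The fourth has $12$-norm $O(\rho_n^{-1/4})$ by Lemma \ref{lem_high}. The fifth has $12$-norm $O(\rho_n^{-3/4})$, as one sees from its symbol. This proves (iii).
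\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{proof1}
By Section \ref{sec_alpha}, $\Det A_n(\lambda)=\prod_{k\ne0}d_k(\lambda)$, where
\begin{equation}\label{dk}
d_k(\lambda):=\mathsf E(w)\mathsf E(-w),\qquad w:=\frac{z^2\sqrt{q(k)}}{\lambda+|k|^2}.
\end{equation}
The zeros of $d_k$ in $\bbD$ are those of the points $-|k|^2\pm z^2\sqrt{q(k)}$ which lie in $\bbD$.

\smallskip\noindent
$\bullet$ {\bf Dynamo threshold}. Let $\ell_n\to\infty$ and suppose that $z_n^2:=\ell_nR_n^2/(2\pi)$ converges to $z^2<\infty$. We are in Case I, with $\e_n=2\pi/\ell_n$. The space and the operator $A$ do not depend on $n$. By Proposition \ref{structure}(iii), $f_n\to\Det A$ locally uniformly on $\{\re\lambda>-1\}$.

If $z^2a_*>1$, then $\Det A$ has a positive zero and is not identically zero. By Hurwitz's theorem, $N_{R_n,\ell_n}(0)\ge1$ for large $n$. Hence $\limsup_\ell\ell R_c(\ell)^2\le2\pi/a_*$.

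If $z^2a_*<1$, then $\Det A$ has no zero in $\bbH_0$. By Proposition \ref{structure}(ii) and \eqref{detbound}, the zeros of $f_n$ in $\bbH_0$ lie in a fixed compact set. Thus $N_{R_n,\ell_n}(0)=0$ for large $n$. If we had $\liminf_\ell\ell R_c(\ell)^2<2\pi/a_*$, we could extract sequences with $z^2a_*<1$ and $N_{R_n,\ell_n}(0)\ge1$ for all $n$, a contradiction. This proves Item (i).

\smallskip\noindent
$\bullet$ {\bf Weyl law for growing modes}. We are now in Case II, with $\e_n=R_n^2$ and $L_n=R_n^2\ell_n$. On $\bbD=\{\re\lambda>0\}$ we set
\[
h_n:=L_n^{-3}\log|f_n|,\qquad h:=\frac1{(2\pi)^3}\int_{\bbR^3}\log|d_k|\,dk .
\]
Let $\mu_n$ be $L_n^{-3}$ times the counting measure of the zeros of $f_n$. Let $\mu$ be the image of $(2\pi)^{-3}dk$ under $k\mapsto a(k)-|k|^2$, restricted to $\bbD$. By Proposition \ref{structure}(i), \eqref{weyl} says that $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$.

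Each $h_n$ is subharmonic, with $\Delta h_n=2\pi\mu_n$. By Proposition \ref{structure}(ii), \eqref{detbound} and Lemma \ref{lem_jensen}, for every $c>0$
\begin{gather}
h_n(\lambda)\le C(1+|\lambda|)^{-3/2}\quad\text{on }\bbH_c,\label{dom}\\
\int_\bbR h_n(c+iy)\,dy=2\pi\int(\re\lambda-c)_+\,d\mu_n(\lambda).\label{line_n}
\end{gather}
The slit half-plane $\bbS:=\bbD\setminus(0,\gamma_*]$ is open and connected.

\begin{Claim}\label{cl_h}
The function $h$ is harmonic on $\bbS$, where it is the pointwise limit of $L_n^{-3}\log|\Det A_n|$. It is integrable on vertical lines, uniformly in each $\bbH_c$ with $c>0$. Moreover, $\Delta h=2\pi\mu$ in $\bbD$ and
\begin{equation}\label{line}
\int_\bbR h(c+iy)\,dy=2\pi\int(\re\lambda-c)_+\,d\mu(\lambda).
\end{equation}
\end{Claim}
\begin{proof}
The only possible zero of $d_k$ in $\bbD$ is $a(k)-|k|^2$, and it is simple. On $\bbR^3\times\bbS$ the function $\log|d_k(\lambda)|$ is therefore continuous, and harmonic in $\lambda$. It is $O(|k|^{-12})$ as $|k|\to\infty$, locally uniformly in $\lambda$. This gives harmonicity and the convergence of the Riemann sums.

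On $\bbH_c$ we have $\log|d_k(\lambda)|\le C(1+|\lambda|+|k|^2)^{-6}$, which is integrable in $(k,\operatorname{Im}\lambda)$. By Lemma \ref{lem_jensen},
\[
\int_\bbR\log|d_k(c+iy)|\,dy=2\pi\big(a(k)-|k|^2-c\big)_+\ge0 .
\]
So on each vertical line the negative part of $\log|d_k|$ has integral no larger than the positive part. The remaining statements follow from Fubini's theorem.
\end{proof}

\begin{Claim}\label{cl_up}
For every $\lambda\in\bbS$, $\limsup_nh_n(\lambda)\le h(\lambda)$.
\end{Claim}
\begin{proof}
The matrix $1-i[k]\alpha/(\lambda+|k|^2)$ is continuous in $k\in\bbR^3$, is invertible, and tends to the identity at infinity. Hence $\|A\|$ and $\|(1-A)^{-1}\|$ are bounded in $n$, and so is $\|A\|_{12}$. Write
\[
1-\tilde K=(1-A)(1-T),\qquad T:=(1-A)^{-1}(\tilde K-A).
\]
Then $\|T\|_{12}\to0$ by Proposition \ref{structure}(iii). By Lemma \ref{lem_prod} and \eqref{detbound},
\[
h_n(\lambda)\le L^{-3}\log|\Det A|+C\|T\|_{12}^{12}+L^{-3}|\Tr\Xi(A,T)| .
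\]
A monomial of $\Xi$ with degree $j\ge12$ and $m\in\{1,\dots,11\}$ factors $T$ contributes at most $C\|T\|_{12}^m\|A\|_{12}^{12-m}\|A\|^{j-12}$ to the last term. This tends to zero, and Claim \ref{cl_h} concludes the proof.
\end{proof}

The segment $(0,\gamma_*]$ meets a vertical line in at most one point. By Claim \ref{cl_up}, \eqref{dom} and dominated convergence,
\begin{equation}\label{pos}
(h_n-h)_+\to0\quad\text{in }L^1(\{\re\lambda=c\})\text{ and in }L^1(\{c\le\re\lambda\le c'\})
\end{equation}
for all $0<c<c'<\infty$.

\begin{Claim}\label{cl_conv}
$h_n\to h$ in $L^1_{\rm loc}(\bbD)$.
\end{Claim}
\begin{proof}
Let $\Sigma:=\{\gamma_*+1<\re\lambda<\gamma_*+2\}$. By \eqref{line_n} and \eqref{line}, $\int_\Sigma h_n\ge0=\int_\Sigma h$. Hence $\int_\Sigma(h_n-h)_-\le\int_\Sigma(h_n-h)_+$, and \eqref{pos} gives $h_n\to h$ in $L^1(\Sigma)$.

We use the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Ho}. On a connected open set, a sequence of subharmonic functions which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. The convergence on $\Sigma$ excludes the first alternative for every subsequence of $(h_n)$.

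Let $v$ be a subsequential limit. Then $v\le h$ a.e.\ by \eqref{pos}, and $v=h$ a.e.\ on $\Sigma$. On $\bbS$ the function $v-h$ is subharmonic, so it equals everywhere the limit of its averages on small discs. Thus $v-h\le0$ on $\bbS$, with equality on $\Sigma$. Since $\bbS$ is connected, the maximum principle gives $v=h$ on $\bbS$, that is, a.e.\ in $\bbD$.
\end{proof}

Taking Laplacians, $\mu_n\to\mu$ as distributions. As the measures are positive, they converge vaguely in $\bbD$. It remains to exclude an escape of mass to infinity. Fix $c>0$. By \eqref{line_n}, \eqref{line} and \eqref{pos},
\[
\limsup_{n\to\infty}\int(\re\lambda-c)_+\,d\mu_n\le\int(\re\lambda-c)_+\,d\mu .
\]
Take $\zeta\in C_c(\bbD)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[c,\gamma_*]$. Subtracting the part weighted by $\zeta$, which converges, we get
\[
\int(1-\zeta)(\re\lambda-c)_+\,d\mu_n\to0 .
\]
If $\varphi$ is bounded, continuous and zero on $\{\re\lambda\le2c\}$, then $|\varphi|\le c^{-1}\|\varphi\|_\infty(\re\lambda-c)_+$. Writing $\varphi=\zeta\varphi+(1-\zeta)\varphi$ gives \eqref{weyl}.

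Finally, $\mu$ has no atoms, because $a(k)-|k|^2$ takes each value at most twice on each ray from the origin. So \eqref{count} follows from \eqref{weyl} by approximating the indicator of $\{\re\lambda>\gamma\}$ from above and below. \qed

\section{Proof of Theorem \ref{teo2}}\label{proof2}
In this section matrices carry the Hilbert--Schmidt norm and $p_t$ is the kernel of $e^{t\Delta}$. For a bounded field $w$, let $G_t^w(x,y)$ be the kernel of the solution operator of \eqref{mild} with $w$ in place of $Ru$.

\begin{Lemma}\label{lem_kernel}
Let $t>0$ and $|w|,|w'|\le M$. Then $|G_t^w(x,y)|\le C_{M,t}\,p_{2t}(x-y)$. If $w=w'$ on the ball with center $y$ and radius $\varrho$, then
\[
\int_{\bbR^3}|G_t^w(x,y)-G_t^{w'}(x,y)|\,dx\le\eta_{M,t}(\varrho),\qquad\text{where }\lim_{\varrho\to\infty}\eta_{M,t}(\varrho)=0 .
\]
\end{Lemma}
\begin{proof}
Iterating \eqref{mild} gives a series for $G_t^w(x,y)$. Its $j$-th term is the integral of
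\[
[\nabla p_{t-s_j}(x-x_j)]\,[w(x_j)]\cdots[\nabla p_{s_2-s_1}(x_2-x_1)]\,[w(x_1)]\,p_{s_1}(x_1-y)
\]
over $0<s_1<\dots<s_j<t$ and $x_1,\dots,x_j\in\bbR^3$. The bounds $|\nabla p_s|\le Cs^{-1/2}p_{2s}$ and $p_s\le Cp_{2s}$ give a majorant of the integrand which does not depend on $w$. Its integral is at most $C(CM\sqrt t)^jp_{2t}(x-y)/(j/2)!$, which is summable in $j$. This proves the first bound.

The integrands for $w$ and $w'$ agree unless $\max_i|x_i-y|\ge\varrho$. Integrate twice the majorant over this set and over $x$, and sum in $j$. The result does not depend on $y$, and tends to zero as $\varrho\to\infty$ by dominated convergence.
\end{proof}

Fix $\omega\in\typ$ and $0<\gamma<\gamma_*$, so that the limit in \eqref{count} is positive. Then, for all sufficiently small $R$,
\begin{equation}\label{dens}
\nu:=\limsup_{\ell\to\infty}\ell^{-3}N_{R,\ell}(\gamma)>0 .
\end{equation}
Otherwise we could find $R_n\to0$ and $\ell_n\ge nR_n^{-2}$ with $N_{R_n,\ell_n}(\gamma)\le R_n^6\ell_n^3/n$, against \eqref{count}. We fix such an $R$ and show that $\Gamma_\omega(R)\ge\gamma R^4$.

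Fix $t\ge2$. The induction semigroup on $L^2(\bbT_\ell;\bbC^3)$ has kernel
\[
G_{t,\ell}(x,y):=\sum_{m\in\bbZ^3}G_t^{Ru_\ell}(x+\ell m,y).
\]
The sum of the squared moduli of its eigenvalues is at most its squared Hilbert--Schmidt norm. Hence
\begin{equation}\label{schur}
N_{R,\ell}(\gamma)\,e^{2\gamma R^4t}\le\int_{\Lambda_\ell}\int_{\Lambda_\ell}|G_{t,\ell}(x,y)|^2\,dx\,dy .
\end{equation}
By Lemmas \ref{lem_typ}(iii) and \ref{lem_kernel}, $G_{t,\ell}(\cdot,y)$ is bounded in $L^1\cap L^\infty(\Lambda_\ell)$, uniformly in $\ell$ and $y$. So the points $y$ within distance $2\sqrt\ell$ of $\Lambda_\ell^c$ contribute $o(\ell^3)$ to \eqref{schur}. For the other points, $u_\ell=u$ on the ball with center $y$ and radius $\sqrt\ell$. The two bounds of Lemma \ref{lem_kernel} then show that $G_{t,\ell}(\cdot,y)-G_t^{Ru}(\cdot,y)$ tends to zero in $L^1(\Lambda_\ell)$, uniformly in $y$. Being bounded, it also tends to zero in $L^2(\Lambda_\ell)$. Dividing \eqref{schur} by $\ell^3$ and letting $\ell\to\infty$, we obtain
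\[
\nu\,e^{2\gamma R^4t}\le\sup_y\|G_t^{Ru}(\cdot,y)\|_{L^2}^2\le\|S_{t-1}\|^2\sup_y\|G_1^{Ru}(\cdot,y)\|_{L^2}^2 .
\]
The last supremum is finite and independent of $t$. Therefore $\|S_j\|\ge c\,e^{\gamma R^4j}$ for some $c>0$ and all $j\ge1$.

We now pass to divergence-free fields. By \eqref{mild}, the bounded operator $V:=S_1-e^\Delta$ has range in $L^2_\sigma$. The telescoping identity $S_j=e^{j\Delta}+\sum_{i=0}^{j-1}S_iVe^{(j-1-i)\Delta}$ gives
\[
\|S_j\|\le1+\|V\|\sum_{i=0}^{j-1}\|S_i\|_\sigma .
\]
If $\Gamma_\omega(R)<\gamma R^4$, the right-hand side is $o(e^{\gamma R^4j})$, a contradiction. Thus $\Gamma_\omega(R)\ge\gamma R^4$ for all small $R$. Letting $\gamma\uparrow\gamma_*$ proves the first assertion.

Let $R_0(\omega)$ be the supremum of the $R'\in[0,1]$ such that $\Gamma_\omega(R)\ge\gamma R^4$ for all $0<R<R'$. By \eqref{rate}, this inequality means that $\|S_j\|_\sigma\ge e^{\gamma R^4j}$ for all $j$. By the series in Lemma \ref{lem_kernel}, $\|S_j\|_\sigma$ is continuous in $R$ and measurable in $\omega$. So rational values of $R$ suffice and $R_0$ is measurable. It is translation invariant and positive on $\typ$. By ergodicity it is almost surely a positive constant.

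Finally, for $R<R_0$ the operators $je^{-\gamma R^4j}S_j$ are not uniformly bounded on $L^2_\sigma$. By the Banach--Steinhaus theorem, $\sup_jje^{-\gamma R^4j}\|S_jB_0\|_{L^2}=\infty$ for a residual set of $B_0\in L^2_\sigma$. This gives the second assertion. \qed

\appendix
\section{Proof of Lemmas \ref{lem_prod}, \ref{lem_zero} and \ref{lem_jensen}}\label{app}

\subsection{Proof of Lemma \ref{lem_prod}}
Let $S$ and $T$ have finite rank. Since the ordinary determinant is multiplicative, the formula holds with $\Xi$ replaced by
\[
\sum_{j=1}^{11}\frac1j\big((S+T-ST)^j-S^j-T^j\big).
\]
Replace $S,T$ by $tS,tT$. By \eqref{detbound} the three regularized determinants are $1+O(t^{12})$ as $t\to0$. So the homogeneous parts of degree less than $12$ have zero trace. Let $\Xi$ be the sum of the remaining parts. Each of its monomials is a product of at most $11$ factors among $S$, $T$ and $ST$, at least one of which is $ST$. It therefore has the stated form. Both sides of the formula are continuous on $\mathfrak S_{12}\times\mathfrak S_{12}$, and the general case follows by density.

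\subsection{Proof of Lemma \ref{lem_zero}}
As $K$ vanishes on constants and has mean-zero range, we restrict to mean-zero fields. Then $J:L^2\to H^{1/2}$ and $J^3:H^{-3/2}\to L^2$ are isomorphisms. Regard $\cL_n$ as an operator in $H^{-3/2}$ with domain $H^{1/2}$. It is a relatively compact perturbation of $\Delta$, so it has compact resolvent. Since $u_\ell\in C^1$, elliptic regularity puts its generalized eigenvectors first in $H^1$ and then in $H^2$. The eigenvalues and multiplicities are therefore the same as in $L^2$.

Let $\lambda_0\in\bbD$ and let $\Pi$ be the Riesz projection at $\lambda_0$, of rank $m\ge0$. Near $\lambda_0$ the operator $\lambda-\cL_n+\Pi$ is invertible. With $F:=(\lambda-\cL_n+\Pi)^{-1}\Pi$ we have
\[
1-K=\big(J^3(\lambda-\cL_n+\Pi)J\big)\,\big(1-J^{-1}FJ\big).
\]
The first factor is invertible and differs from $1-K$ by an operator of finite rank. The second is a finite rank perturbation of the identity, with ordinary determinant $(\lambda-\lambda_0)^m(\lambda-\lambda_0+1)^{-m}$. By Lemma \ref{lem_prod}, $\Det K$ vanishes at $\lambda_0$ to order exactly $m$.

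\subsection{Proof of Lemma \ref{lem_jensen}}
We may take $c=0$. There are finitely many zeros $\lambda_j$ in $\bbH_0$. The function $F(\lambda):=f(\lambda)\prod_j\frac{\lambda+1}{\lambda-\lambda_j}$ has no zero in $\bbH_0$, and has a holomorphic logarithm with
\[
\log F(\lambda)=\lambda^{-1}\sum_j(1+\lambda_j)+O(|\lambda|^{-3/2}).
\]
Cauchy's theorem on a large half-disc gives
\[
\lim_{Y\to\infty}\int_{-Y}^Y\log|F(iy)|\,dy=\pi\sum_j(1+\re\lambda_j).
\]
By direct integration, $\int_{-Y}^Y\log\big|\frac{iy-\lambda_j}{iy+1}\big|\,dy\to\pi(\re\lambda_j-1)$. Adding these limits gives the result.

\end{document}
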